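\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\onabla}{\overline{\nabla}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Hamiltonian mechanics by affine approximation]{Hamiltonian
  mechanics on Lie algebroids\\ by affine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Hu and Stern that expresses
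  Hamilton's equations on the dual of a Lie algebroid in terms of a
  connection. At each point, we replace the Hamiltonian by a
  fiberwise-affine function with the same differential, and read off
  the equations from the relations that define the Lie--Poisson
  bracket. The proof needs no formula for the Poisson tensor, no
  torsion, and no computation in coordinates.
\end{abstract}

\maketitle

\section{Introduction}

On the dual of a Lie algebra $\mathfrak{g}$, the $(\pm)$
\emph{Lie--Poisson bracket} of the linear functions
$\langle \cdot, \xi \rangle$ and $\langle \cdot, \eta \rangle$ is
$\pm \bigl\langle \cdot, [\xi,\eta] \bigr\rangle$. This is enough to
find the dynamics of any Hamiltonian $H$, since at a given
$\mu \in \mathfrak{g}^\ast$ we may replace $H$ by the linear function
$\langle \cdot, \delta H/\delta \mu \rangle$ with the same
differential. The result is the \emph{Lie--Poisson equations}
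\begin{equation}
  \label{e:algebra}
  \dot{\mu} = \mp \ad^\ast_{\delta H/\delta \mu} \mu
\end{equation}
(Marsden and Ratiu \cite{MaRa1999}).

The dual of a \emph{Lie algebroid} carries a bracket of the same kind
(Courant \cite{Courant1990}, Weinstein \cite{Weinstein1996}). The main
result of Hu and Stern \cite[Theorem 3.3]{HuSt2024} extends
\eqref{e:algebra} to this setting by means of a connection,
complementing the Lagrangian theory of Li, Stern, and Tang
\cite{LiStTa2017}. Their proof has three stages. It computes the
vertical and horizontal differentials of fiberwise-affine functions;
uses these to verify a formula for the Poisson tensor in terms of
torsion (see also \cite[Exercise 13.73]{CrFeMa2021}); and then applies
that formula to $H$ and eliminates the torsion. The theorem can also
be checked against the local form of Hamilton's equations, using
structure functions and Christoffel symbols \cite[Remark
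3.4]{HuSt2024}. For cotangent bundles, Huang \cite[Proposition
4.3]{Huang2026} has recently derived the same equations from the phase
space action.

Here we show that the argument given above for $\mathfrak{g}^\ast$
proves the general theorem directly, once \emph{linear} is replaced by
\emph{fiberwise affine}. The equations involve the connection
\begin{equation*}
  \onabla_X Y = [X,Y] + \nabla_{\rho(Y)} X ,
\end{equation*}
and the proof produces it in exactly this form: the first term comes
from the linear part of the approximation to $H$, and the second from
the fiberwise-constant part. Neither of the two preparatory stages is
needed, and there is no torsion to eliminate.

The ingredients are familiar. Differentials of fiberwise-affine
functions give all covectors (Marle \cite[Lemma 6.3.2]{Marle2008}),
and we follow \cite{HuSt2024} in using such functions to test the
equations of motion. Their Hamiltonian vector fields are sums of the
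complete and vertical lifts described by de Le\'on, Marrero, and
Mart\'inez \cite[Section 3.4]{LeMaMa2005}. Hamiltonians affine in the
momentum are standard in optimal control (Mart\'inez
\cite{Martinez2007}), as is restricting $H$ to a section in
Hamilton--Jacobi theory \cite{LeMaMa2010}. Our contribution is the
shorter proof that results from making the affine replacement in the
Hamiltonian itself.

The remaining sections proceed as follows:
\begin{itemize}
\item \Cref{sec:preliminaries} collects the definitions needed to
  state the theorem.

\item \Cref{sec:lie-poisson} proves the theorem from these
  definitions, for an arbitrary Lie algebroid, connection, and
  Hamiltonian, and for both signs of the bracket.

\item \Cref{sec:variational,sec:lagrangian} prove the variational and
  Lagrangian characterizations of the equations, so that all of the
  equivalences in \cite[Theorems 4.3 and 5.3]{HuSt2024} are covered as
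  well. These sections use the standard integration by parts, for
  which we claim no novelty.
\end{itemize}

\section{Preliminaries on Lie algebroids}
\label{sec:preliminaries}

Our notation and sign conventions are those of \cite{HuSt2024}. In
particular, $v[f]$ is the derivative of a function $f$ along a tangent
vector $v$. All paths are of class $C^1$.

\subsection{Lie algebroids and their duals}

\begin{definition}
  A \emph{Lie algebroid} consists of a vector bundle $A \to Q$, a Lie
  bracket on $\Gamma(A)$, and a bundle map $\rho \colon A \to TQ$ such
  that $[X, fY] = f[X,Y] + \rho(X)[f]\, Y$ for $X, Y \in \Gamma(A)$
  and $f \in C^\infty(Q)$. A path $a$ in $A$ with base path $q$ is an
  \emph{$A$-path} if $\dot{q} = \rho(a)$.
\end{definition}

Write $\pi \colon A^\ast \to Q$ for the dual bundle, and put
$\Phi_X(p) \coloneqq \langle p, X \rangle$ for $X \in \Gamma(A)$ and
$p \in A^\ast$.

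\begin{definition}
  The $(\pm)$ \emph{Lie--Poisson brackets} on $A^\ast$ are
  $\{ \cdot, \cdot \}_\pm \coloneqq \pm \{ \cdot, \cdot \}$, where
  $\{ \cdot, \cdot \}$ is the Poisson bracket determined by
  \begin{equation}
    \label{e:bracket}
    \{ \Phi_X, \Phi_Y \} = \Phi_{[X,Y]}, \qquad
    \{ \Phi_X, g \circ \pi \} = \rho(X)[g] \circ \pi, \qquad
    \{ f \circ \pi, g \circ \pi \} = 0 ,
  \end{equation}
  for $X, Y \in \Gamma(A)$ and $f, g \in C^\infty(Q)$. The
  \emph{Hamiltonian vector field} of $H \in C^\infty(A^\ast)$ is the
  derivation $F \mapsto \{ F, H \}_\pm$.
\end{definition}

\subsection{Connections}

Throughout the paper, $\nabla$ is an arbitrary $TQ$-connection on $A$,
that is, a linear connection in the ordinary sense. Its dual
$\nabla^\ast$ on $A^\ast$ is defined by
\begin{equation}
  \label{e:dual}
  v \bigl[ \langle \mu, X \rangle \bigr]
  = \langle \nabla^\ast_v \mu, X \rangle + \langle \mu, \nabla_v X \rangle ,
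  \qquad v \in TQ, \ \mu \in \Gamma(A^\ast), \ X \in \Gamma(A).
\end{equation}
Following Crainic and Fernandes \cite{CrFe2003}, we also use $\nabla$
to differentiate along elements of $A$.

\begin{definition}
  The \emph{$A$-connection} $\onabla$ on $A$ and its dual
  $\onabla^\ast$ on $A^\ast$ are defined by
  \begin{equation}
    \label{e:onabla}
    \onabla_X Y \coloneqq [X,Y] + \nabla_{\rho(Y)} X , \qquad
    \rho(X) \bigl[ \langle \mu, Y \rangle \bigr]
    = \langle \onabla^\ast_X \mu, Y \rangle + \langle \mu, \onabla_X Y \rangle .
  \end{equation}
  Both are $C^\infty(Q)$-linear in $X$, so at $q \in Q$ they depend on
  $X$ only through $X(q)$. Given an $A$-path $a$ over $q$, and paths
  $b(t) = Y_t \bigl( q(t) \bigr)$ in $A$ and
  $p(t) = \mu_t \bigl( q(t) \bigr)$ in $A^\ast$ written in terms of
  time-dependent sections, set
  $\onabla_a b \coloneqq \partial_t Y_t + \onabla_a Y_t$ and
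  $\onabla^\ast_a p \coloneqq \partial_t \mu_t + \onabla^\ast_a \mu_t$,
  evaluated at $q(t)$.
\end{definition}

These derivatives do not depend on the sections chosen. Because
$\dot{q} = \rho(a)$, the definition of $\onabla^\ast$ becomes the
product rule
\begin{equation}
  \label{e:product}
  \frac{\dd}{\dd t} \langle p, b \rangle
  = \partial_t \langle \mu_t, Y_t \rangle
    + \rho(a) \bigl[ \langle \mu_t, Y_t \rangle \bigr]
  = \langle \onabla^\ast_a p, b \rangle + \langle p, \onabla_a b \rangle .
\end{equation}

\subsection{Vertical and horizontal components}

For $p \in A^\ast_q$, the connection $\nabla^\ast$ splits each
$w \in T_p A^\ast$ into components
$(w^\ver, w^\hor) \in A^\ast_q \oplus T_q Q$. The velocity of
$\epsilon \mapsto p + \epsilon r$ has components $(r, 0)$, and if
$\mu$ is a section with $\mu(q) = p$, then $T\mu(v)$ has components
$(\nabla^\ast_v \mu, v)$.

\begin{definition}
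  The \emph{vertical} and \emph{horizontal differentials}
  $\dd H^\ver(p) \in A_q$ and $\dd H^\hor(p) \in T^\ast_q Q$ of
  $H \in C^\infty(A^\ast)$ are defined by
  \begin{equation}
    \label{e:split}
    w[H] = \bigl\langle w^\ver, \dd H^\ver(p) \bigr\rangle
    + \bigl\langle \dd H^\hor(p), w^\hor \bigr\rangle ,
    \qquad w \in T_p A^\ast .
  \end{equation}
\end{definition}

Thus $\dd H^\ver$ is the fiber derivative of $H$. In the same way,
$\nabla$ splits tangent vectors to $A$ and defines
$\dd L^\ver(a) \in A^\ast_q$ and $\dd L^\hor(a) \in T^\ast_q Q$ for
$L \in C^\infty(A)$ and $a \in A_q$.

\section{The Lie--Poisson equations by affine approximation}
\label{sec:lie-poisson}

\subsection{The equations}

With the definitions in place, we prove \cite[Theorem 3.3]{HuSt2024}.

\begin{theorem}[Hu--Stern]
  \label{thm:main}
  Let $H \in C^\infty(A^\ast)$, let $p$ be a path in $A^\ast$ over
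  $q$, and put $a = \mp \dd H^\ver(p)$. Then $p$ is an integral curve
  of the Hamiltonian vector field of $H$ for the $(\pm)$ bracket if
  and only if
  \begin{subequations}
    \label{e:main}
    \begin{align}
      \dot{q} &= \rho(a), \label{e:main_q} \\
      \onabla^\ast_a p &= \pm \rho^\ast \bigl( \dd H^\hor(p) \bigr). \label{e:main_p}
    \end{align}
  \end{subequations}
\end{theorem}

\begin{proof}
  Fix a time, so that $q$, $a$, and $p$ are points. Take any sections
  $X \in \Gamma(A)$ and $\mu \in \Gamma(A^\ast)$ with $X(q) = a$ and
  $\mu(q) = p$, and let
  \begin{equation*}
    f \coloneqq \langle \mu, X \rangle \pm H \circ \mu \in C^\infty(Q).
  \end{equation*}
  For $v \in T_q Q$, the definitions \eqref{e:dual} and
  \eqref{e:split} give
  \begin{equation*}
    v[f] = \bigl\langle \nabla^\ast_v \mu ,
      \underbrace{a \pm \dd H^\ver(p)}_{=\,0} \bigr\rangle
    + \langle p, \nabla_v X \rangle
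    \pm \bigl\langle \dd H^\hor(p), v \bigr\rangle .
  \end{equation*}
  The functions $\pm H$ and $f \circ \pi - \Phi_X$ agree on the image
  of $\mu$, and both have fiber derivative $-a$ at $p$. They therefore
  have the same differential at $p$, so
  $\{ F, H \}_\pm (p) = \{ F, f \circ \pi - \Phi_X \}(p)$ for every
  $F$. By \eqref{e:bracket} and the definition of $\onabla$,
  \begin{subequations}
    \begin{align}
      \{ g \circ \pi, H \}_\pm (p) &= \rho(a)[g], \label{e:test_g} \\
      \{ \Phi_Y, H \}_\pm (p)
      &= \bigl\langle p, [X,Y] \bigr\rangle + \rho(Y)[f]
      = \langle p, \onabla_a Y \rangle
        \pm \bigl\langle \dd H^\hor(p), \rho(Y) \bigr\rangle . \label{e:test_Y}
    \end{align}
  \end{subequations}

  Now let time vary. The differentials of the functions $g \circ \pi$
  and $\Phi_Y$ span each cotangent space of $A^\ast$, so $p$ is an
  integral curve exactly when their derivatives along $p$ equal these
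  brackets. For $g \circ \pi$ the derivative is $\dot{q}[g]$, which
  equals \eqref{e:test_g} for all $g$ if and only if \eqref{e:main_q}
  holds. In that case $a$ is an $A$-path, and by \eqref{e:product} the
  derivative of $\Phi_Y$ is
  $\langle \onabla^\ast_a p, Y \rangle + \langle p, \onabla_a Y
  \rangle$. This equals \eqref{e:test_Y} for all $Y$ if and only if
  \eqref{e:main_p} holds.
\end{proof}

\begin{remark}
  The sections $X$ and $\mu$ are prescribed at a single point, and
  they do not appear in the final expressions in \eqref{e:test_g} and
  \eqref{e:test_Y}. Hence they need not be parallel, follow the path,
  or depend regularly on the time at which they are chosen.
\end{remark}

\subsection{Examples}

Two special cases connect the theorem with the equations mentioned in
the introduction.

\begin{example}
  Let $A = \mathfrak{g}$, so that $Q$ is a point. Then $f$ is a
  constant, and the proof reduces to the replacement of $H$ by a
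  linear function. Here $\rho = 0$ and
  $\onabla^\ast_a p = \dot{p} - \ad^\ast_a p$, so \eqref{e:main_p} is
  \eqref{e:algebra}.
\end{example}

\begin{example}
  Let $A = TQ$, and let $T$ be the torsion of $\nabla$. Then
  $\onabla_X Y = \nabla_X Y - T(X,Y)$, so for the $(-)$ bracket
  \eqref{e:main} reads
  \begin{equation*}
    \dot{q} = \dd H^\ver(p), \qquad
    \nabla^\ast_{\dot{q}} p + \bigl\langle p, T(\dot{q}, \cdot) \bigr\rangle
    = - \dd H^\hor(p).
  \end{equation*}
  These are the equations in Huang \cite[Proposition 4.3]{Huang2026}.
\end{example}

\section{The phase space variational principle}
\label{sec:variational}

The function $f$ used above is the pullback, by the section $(X,\mu)$,
of
\begin{equation*}
  \mathcal{L} \colon A \oplus A^\ast \to \mathbb{R}, \qquad
  \mathcal{L}(a,p) \coloneqq \langle p, a \rangle \pm H(p).
\end{equation*}
This is the integrand in the variational principle of \cite[Theorem
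4.3]{HuSt2024}. The principle was obtained earlier, in local
coordinates and for a wider class of algebroids, by J\'o\'zwikowski
\cite[Theorem 5.1]{Jozwikowski2011}. From now on, paths are defined on
a compact interval $I$ of positive length.

\begin{definition}
  An \emph{$(A \oplus A^\ast)$-path} is a path $(a,p)$ in
  $A \oplus A^\ast$ for which $a$ is an $A$-path. Its \emph{admissible
    variations} $(\delta a, \delta p)$ are those with components
  \begin{equation*}
    \delta a^\ver = \onabla_a b, \qquad \delta p^\ver = r, \qquad
    \delta a^\hor = \delta p^\hor = \rho(b),
  \end{equation*}
  where $(b,r)$ is any path in $A \oplus A^\ast$ over the same base
  path such that $b = 0$ on $\partial I$. The admissible variations of
  the $A$-path $a$ are the corresponding $\delta a$. The variation of
  an action integral is the integral of the derivative of its
  integrand along the given variation.
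\end{definition}

\begin{theorem}
  \label{thm:variational}
  An $(A \oplus A^\ast)$-path satisfies
  $\delta \int_I \mathcal{L}(a,p) \, \dd t = 0$ for all admissible
  variations if and only if $a = \mp \dd H^\ver(p)$ and \eqref{e:main}
  holds.
\end{theorem}

\begin{proof}
  The derivative of the pairing $\langle p, a \rangle$ along a tangent
  vector $(\delta a, \delta p)$ to $A \oplus A^\ast$ is
  $\langle \delta p^\ver, a \rangle + \langle p, \delta a^\ver
  \rangle$. Indeed, this is bilinearity for vectors tangent to the
  fiber, it is \eqref{e:dual} for vectors tangent to a section, and
  such vectors span. Writing $v = \delta a^\hor = \delta p^\hor$ and
  using \eqref{e:split}, we get
  \begin{equation}
    \label{e:dL}
    \bigl\langle \dd \mathcal{L}, (\delta a, \delta p) \bigr\rangle
    = \bigl\langle \delta p^\ver, a \pm \dd H^\ver(p) \bigr\rangle
    + \langle p, \delta a^\ver \rangle
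    \pm \bigl\langle \dd H^\hor(p), v \bigr\rangle .
  \end{equation}
  For an admissible variation, integration by parts with
  \eqref{e:product} yields
  \begin{equation*}
    \delta \int_I \mathcal{L}(a,p) \, \dd t
    = \int_I \Bigl( \bigl\langle r, a \pm \dd H^\ver(p) \bigr\rangle
    - \bigl\langle \onabla^\ast_a p \mp \rho^\ast \bigl( \dd H^\hor(p) \bigr), b
      \bigr\rangle \Bigr) \, \dd t .
  \end{equation*}
  The coefficients of $r$ and $b$ are continuous, so the integral
  vanishes for all $r$ and $b$ precisely when both coefficients
  vanish. Equation \eqref{e:main_q} holds by hypothesis.
\end{proof}

\section{Relation to Lagrangian mechanics}
\label{sec:lagrangian}

Formula \eqref{e:dL} also identifies \eqref{e:main} with the
Euler--Lagrange--Poincar\'e equations of Li, Stern, and Tang
\cite{LiStTa2017}.

\begin{definition}
  A function $H \in C^\infty(A^\ast)$ or $L \in C^\infty(A)$ is
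  \emph{hyperregular} if its fiber derivative is a diffeomorphism. In
  that case, let $\Sigma \subset A \oplus A^\ast$ be the submanifold
  given by $a = \mp \dd H^\ver(p)$ or by $p = \dd L^\ver(a)$,
  respectively. It projects diffeomorphically onto both $A$ and
  $A^\ast$, so the relation
  \begin{equation}
    \label{e:legendre}
    L(a) = \langle p, a \rangle \pm H(p), \qquad (a,p) \in \Sigma,
  \end{equation}
  defines the other function, called the \emph{Legendre transform} of
  the given one.
\end{definition}

We finish with \cite[Theorem 5.3]{HuSt2024}, in which the equivalence
of (iii) and (iv) is due to \cite[Theorem 3.12]{LiStTa2017}.

\begin{theorem}
  For $H \in C^\infty(A^\ast)$, $L \in C^\infty(A)$, and an
  $(A \oplus A^\ast)$-path $(a,p)$, consider these conditions:
  \begin{enumerate}[label=(\roman*)]
  \item $\delta \int_I \bigl( \langle p, a \rangle \pm H(p) \bigr) \,
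    \dd t = 0$ for all admissible variations of $(a,p)$.

  \item $a = \mp \dd H^\ver(p)$ and
    $\onabla^\ast_a p = \pm \rho^\ast \bigl( \dd H^\hor(p) \bigr)$.

  \item $p = \dd L^\ver(a)$ and $\delta \int_I L(a) \, \dd t = 0$ for
    all admissible variations of $a$.

  \item $p = \dd L^\ver(a)$ and
    $\onabla^\ast_a p = \rho^\ast \bigl( \dd L^\hor(a) \bigr)$.
  \end{enumerate}
  Then (i) is equivalent to (ii), and (iii) is equivalent to (iv). If
  one of $H$ and $L$ is hyperregular and the other is its Legendre
  transform, then all four are equivalent.
\end{theorem}

\begin{proof}
  The first equivalence was proved in \cref{thm:variational}. The
  second follows in the same way, since $p = \dd L^\ver(a)$ and
  \eqref{e:product} give
  \begin{equation*}
    \delta \int_I L(a) \, \dd t
    = \int_I \Bigl( \langle p, \onabla_a b \rangle
      + \bigl\langle \dd L^\hor(a), \rho(b) \bigr\rangle \Bigr) \, \dd t
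    = \int_I \bigl\langle \rho^\ast \bigl( \dd L^\hor(a) \bigr)
      - \onabla^\ast_a p, b \bigr\rangle \, \dd t .
  \end{equation*}
  In the hyperregular case, differentiate \eqref{e:legendre} along a
  vector $(\delta a, \delta p)$ tangent to $\Sigma$. By \eqref{e:dL},
  \begin{equation*}
    \bigl\langle \delta p^\ver, a \pm \dd H^\ver(p) \bigr\rangle
    + \bigl\langle p - \dd L^\ver(a), \delta a^\ver \bigr\rangle
    + \bigl\langle \pm \dd H^\hor(p) - \dd L^\hor(a), v \bigr\rangle = 0 .
  \end{equation*}
  If $\Sigma$ was defined by $H$, the first term vanishes and we may
  choose $(\delta a^\ver, v)$ freely. If it was defined by $L$, the
  second term vanishes and we may choose $(\delta p^\ver, v)$ freely.
  Either way,
  \begin{equation*}
    a = \mp \dd H^\ver(p), \qquad p = \dd L^\ver(a), \qquad
    \dd L^\hor(a) = \pm \dd H^\hor(p) \qquad \text{on } \Sigma .
  \end{equation*}
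  Since $\Sigma$ is a graph over both $A^\ast$ and $A$, each of the
  first two equations characterizes it. The third then shows that (ii)
  and (iv) are the same condition.
\end{proof}

\end{document}
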